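\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sg}[1]{\|#1\|_{\rm sg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Strong rates for stochastic gradient flows]{Optimal Strong Rates of
Convergence for Stochastic Gradient Flows with an Arbitrary Convex Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

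\begin{document}

\begin{abstract}
We consider $\dd X+(AX+\partial\Psi(X))\dd t\ni G(X)\dd t+\sqrt2\,\dd W$ in a
Hilbert space, where $W$ is cylindrical, $A^{-1}$ is of trace class, $G$ is
Lipschitz, and $\Psi$ is convex and lower semicontinuous. We construct a
structure preserving space-time discretization which converges in mean square
with the optimal rate of the linear equation. No smoothness or growth condition
is imposed on $\Psi$. For Allen--Cahn systems on the circle with any semiconvex
potential, including logarithmic and obstacle potentials, the mean square error
is at most $C(k^{1/2}+h)$. The proof rests on a time discretization which
preserves any given log-concave measure exactly, and whose strong error in
equilibrium is at most $\pi\sqrt{k/2}$ in every direction, in every dimension
and for all times. We also show that the choice of noise matters: there is a
convex gradient flow with one additive Wiener process which cannot be
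approximated at any algebraic rate.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\HH,\ip{\cdot}{\cdot})$ be a separable Hilbert space with norm $|\cdot|$.
This work concerns the strong approximation of
\begin{equation}\label{eq:spde}
\dd X_t=\mathscr A(X_t)\,\dd t+\sigma(X_t)\,\dd W_t\quad(t>0),\qquad X_0=x,
\end{equation}
when the drift is a gradient and is weakly monotone,
\begin{equation}\label{eq:structure}
\mathscr A=-\mathcal J',\qquad
\ip{\mathscr A(y_1)-\mathscr A(y_2)}{y_1-y_2}\le K|y_1-y_2|^2 .
\end{equation}
Majee and Prohl \cite{MP} asked which properties of the drift make optimal
strong rates possible, and singled out \eqref{eq:structure}. For the Allen--Cahn
equation with a scalar Wiener process they bounded the mean square error by
$C_\delta(k^{1-\delta}+h^2)$; see \cite{LQ} for an improvement. Their proof also
uses that the nonlinearity is cubic, and that the noise is regular enough for
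$\mathcal J(X_t)$ to have moments. Without noise no such information is needed,
since the backward Euler method has an optimal error bound for every convex
energy \cite{NSV}. Our aim is to find out whether \eqref{eq:structure} alone is
also sufficient in the presence of noise.

We obtain two answers. For a scalar Wiener process it is not sufficient, even if
the noise is additive and $\mathcal J$ is convex (Theorem~\ref{thm:lower}). For
thermal noise, which is white with respect to the scalar product that defines
the gradient, it is. More precisely, for
\begin{equation}\label{eq:main}
\dd X_t+\bigl(AX_t+\partial\Psi(X_t)\bigr)\dd t\ni G(X_t)\,\dd t+\sqrt2\,\dd W_t,
\qquad X_0=x,
\end{equation}
with a cylindrical Wiener process $W$, the Main Theorem shows that an arbitrary
convex potential $\Psi$ does not lower the strong rate of the linear equation.
The Lipschitz map $G$ carries the concave part of the energy, and need not be a
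gradient.

The existing rates for \eqref{eq:main} concern particular nonlinearities. For the
stochastic heat equation on an interval, the orders $\frac14$ in time and
$\frac12$ in space were proved for Lipschitz drifts in \cite{Gy}, and, up to an
arbitrarily small loss, for the cubic Allen--Cahn drift in \cite{BGJK} and for
bounded measurable drifts in \cite{BDG}. They are optimal for methods based on
increments of the noise \cite{DG}. Higher orders are possible for smooth
nonlinearities of polynomial growth if other functionals of the noise are used
\cite{DGK,AGK}. For singular potentials, convergence without a rate was shown for
the reflected heat equation in \cite{Zh}, and for a Cahn--Hilliard equation with
regular noise in \cite{BM}. In $\R^d$, the order $\frac14$ was obtained for
multivalued drifts in \cite{EKKL}, and up to a logarithm for reflection in a
general convex set in \cite{Sl}. For general $\Psi$ and $G=0$, Zambotti \cite{Za}
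constructed the solution of \eqref{eq:main} in law, and Ambrosio, Savar\'e and
Zambotti \cite{ASZ} gave universal error bounds for a variational approximation
of its law. We work under the hypotheses on $A$ and $\Psi$ of \cite{Za}. To our
knowledge, no strong rate has been published in this generality.

The analysis has two steps. The first one concerns the discretization in time.
We replace the minimization in a backward Euler step by a transport map along the
heat flow, so that the Gibbs measure is preserved exactly. For every log-concave
measure on $\R^d$, the stationary scheme $\{Y^j\}$ then satisfies
\begin{equation}\label{eq:intro}
\E\exp\ip{e}{X_{t_j}-Y^j}\le\exp\Bigl(\frac{\pi^2}{4}\,k\,|e|^2\Bigr)
\qquad\forall\,e\in\R^d,\ j\ge0,\ k>0 ;
\end{equation}
see Theorem~\ref{thm:time}. The backward Euler method has no bound of this kind
(Remark~\ref{rem:euler}). To prove \eqref{eq:intro} we connect the equation and
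the scheme by a family of diffusions with known marginals. The derivative along
this family turns out to be a martingale in reversed time, and its quadratic
variation is controlled by the dissipation of the linearized flow
(Lemma~\ref{lem:variation}). In the second step, the same lemma bounds the
spatial error, and an entropy argument passes from equilibrium to deterministic
initial data.

Several ingredients have predecessors. The transport map and its contraction
property are due to Kim and Milman \cite{KM}. Alternating noise with such a
transport is known in generative modelling as restart sampling \cite{Xu}. A scheme
which preserves the Gaussian invariant measure was studied in \cite{Br}. Backward
martingales go back to Lyons and Zheng \cite{LZ}. They were used in \cite{LLO}
for pathwise estimates of reduced dynamics, under bounds on mixed derivatives of
the potential.

We do not analyse computational cost. In general our scheme requires averages
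with respect to the Gibbs measure, and it is more expensive than a standard
implicit method. For lattice systems with an on-site potential,
Theorem~\ref{thm:lattice} gives a variant of the time discretization which only
needs integrals over a single site.

\section{Technical framework and main result}\label{sec:framework}

We write $\|\cdot\|$ for operator norms, $\mathcal N(0,\Sigma)$ for a centred
Gaussian measure, and $\Ent(\cdot|\cdot)$ for relative entropy. Our assumptions
are the following.
\begin{enumerate}
\item[(A.1)] $A$ is positive and self-adjoint, and $A^{-1}$ is of trace class,
with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. We put
$\gamma=\mathcal N(0,A^{-1})$.
\item[(A.2)] $\Psi:\HH\to(-\infty,\infty]$ is convex and lower semicontinuous,
and $\gamma(\Psi<\infty)>0$.
\item[(A.3)] $G:\HH\to\HH$ is Lipschitz with constant $K$.
\end{enumerate}
Since $\Psi$ has an affine minorant, the Gibbs measure
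$\mu=c_\Psi e^{-\Psi}\gamma$ is a well-defined log-concave probability measure
with finite moments. We denote its mean by $m$. The Yosida approximations
$\Psi^\delta(u)=\inf_v\{\Psi(v)+|u-v|^2/(2\delta)\}$ are convex, have Lipschitz
gradients, and increase to $\Psi$ as $\delta\downarrow0$.

\begin{defi}\label{def:solution}
Let $X^\delta$ be the mild solution of \eqref{eq:main} with $\Psi^\delta$ in place
of $\Psi$. We call $X$ the solution of \eqref{eq:main} if
$\sup_{t\le T}\E|X^\delta_t-X_t|^2\to0$ as $\delta\downarrow0$, for every $T$.
\end{defi}

This is the usual construction for monotone drifts. For an obstacle it is the
penalization method, and for $G=0$ the limit has the law of the process in
\cite{Za}.

\subsection{Fully discrete scheme}
Fix $k>0$, and let $t_j=jk$ and $\Delta_jW=W_{t_j}-W_{t_{j-1}}$. For a log-concave
probability measure $\nu$ on a Euclidean space, define $U_s$ for $s>0$ by
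$\nu*\mathcal N(0,2sI)=e^{-U_s}\dd z$. Thus
\begin{equation}\label{eq:score}
\nabla U_s(z)=\frac1{2s}\Bigl(z-\frac{\int y\,e^{-|z-y|^2/(4s)}\nu(\dd y)}
{\int e^{-|z-y|^2/(4s)}\nu(\dd y)}\Bigr).
\end{equation}
We define a map $\mathcal T^\nu$ by
\begin{equation}\label{eq:transport}
z'(s)=\nabla U_s(z(s))\quad(0<s\le k),\qquad z(k)=z,\qquad
\mathcal T^\nu(z)=\lim_{s\downarrow0}z(s).
\end{equation}
By Lemma~\ref{lem:transport} the limit exists, and $\mathcal T^\nu$ is
nonexpansive and sends $\nu*\mathcal N(0,2kI)$ to $\nu$.

Let $\V_h\subset D(A^{1/2})$ be finite dimensional, let $P_h$ be the orthogonal
projection onto $\V_h$, and let $Q_h=I-P_h$. Let $\mu_h$ be the image of $\mu$
under $P_h$. The scheme is
\begin{equation}\label{eq:scheme}
Y^0=P_hx,\qquad
Y^j=\mathcal T^{\mu_h}\Bigl(Y^{j-1}+kP_hG(Y^{j-1})+\sqrt2\,P_h\Delta_jW\Bigr),
\end{equation}
and we put $\overline Y_t=Y^j$ for $t\in[t_j,t_{j+1})$. If $G=0$, the scheme is
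nonexpansive and leaves $\mu_h$ invariant, for every $k$. The error is expressed
through $\eta_h=\|Q_hA^{-1/2}\|$ and
\[
\mathcal S(\eps)=\sum_i\min\{\lambda_i,\eps\},\qquad
\mathcal F_\eps(x)=-\eps\log\int e^{-|x-y|^2/\eps}\mu(\dd y).
\]
The second quantity is an entropic Moreau envelope, which measures the
regularity of the initial datum.

\begin{maintheorem}
Let {\rm(A.1)--(A.3)} hold and $x\in\operatorname{supp}\mu$. Then the solution $X$
of \eqref{eq:main} exists. Let $k$ and $\V_h$ be arbitrary, and put
$\eps=k+\eta_h^2$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C_0$ such that for all $t\ge0$
\begin{equation}\label{eq:error}
\E|X_t-\overline Y_t|^2\le C_0e^{2Kt}\Bigl(\mathcal S(\eps)+\mathcal F_\eps(x)
+|Q_hm|^2+\eps\int_0^t\E|G(X_r)|^2\dd r\Bigr).
\end{equation}
\item[(ii)] Suppose that $\lambda_i\le Ci^{-\alpha}$ with $\alpha>1$, that
$x\in D(A^{1/2})$, and that $\Psi$ is bounded above on $x+S$ for some symmetric
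convex Borel set $S$ with $\gamma(S)>0$. Then for $\eps\le1$
\[
\sup_{t\le T}\E|X_t-\overline Y_t|^2\le C\,(k+\eta_h^2)^{1-1/\alpha},
\]
with $C$ independent of $k$ and $\V_h$. If $G=0$, it is also independent of $T$.
\end{enumerate}
\end{maintheorem}

The rate in (ii) cannot be improved, even for $\Psi=G=0$. In that case the $i$-th
mode of $X_{t_j}$, $j\ge1$, has a conditional variance, given all increments, of
at least
\[
2\min_{c\in\R}\int_0^k(e^{-r/\lambda_i}-c)^2\dd r .
\]
This is bounded below by a multiple of $\lambda_i$ if $\lambda_i\le k$. Moreover,
$\E|Q_hX_t|^2\ge(1-e^{-2t/\lambda_1})\sum_{i>\dim\V_h}\lambda_i$. If
$\lambda_i\asymp i^{-\alpha}$, every $\V_h$-valued method based on the increments
therefore has a mean square error of at least
$c\,(k^{1-1/\alpha}+(\dim\V_h)^{1-\alpha})$. This matches (ii) whenever
$\eta_h^2\le C(\dim\V_h)^{-\alpha}$, as is the case for spectral spaces and for
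the finite element spaces below on quasi-uniform meshes.

\begin{cor}\label{cor:AC}
Let $F:\R^\ell\to(-\infty,\infty]$ be lower semicontinuous and finite on some
ball, and let $F+\frac{K_F}2|\cdot|^2$ be convex. On
$\HH=\mathbb L^2(\R/\mathbb Z;\R^\ell)$ consider the Allen--Cahn system
\[
\dd X_t-\bigl(\Delta X_t-\partial F(X_t)\bigr)\dd t\ni\sqrt2\,\dd W_t ,
\]
with $x\in\mathbb W^{1,2}$ and $\int F(x)<\infty$. Write it in the form
\eqref{eq:main} with $A=I-\Delta$, $\Psi(u)=\int(F(u)+\frac{K_F}2|u|^2)$ and
$G(u)=(K_F+1)u$. Let $\V_h$ be the space of continuous piecewise linear functions
on a mesh of size $h$. Then
\[
\sup_{t\le T}\E\|X_t-\overline Y_t\|_{\mathbb L^2}^2\le C\,(k^{1/2}+h)
\qquad\forall\,k,h\in(0,1].
\]
\end{cor}

This covers potentials of any growth, the logarithmic and double obstacle
potentials, and systems constrained to a convex body. The initial datum may touch
the obstacle. Part (ii) also applies to fourth order equations in dimension
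$d\le3$, with $\alpha=4/d$.

Section~\ref{sec:continuous} contains the martingale formula,
Section~\ref{sec:time} the temporal error, and Section~\ref{sec:full} the proofs
of the Main Theorem and of Corollary~\ref{cor:AC}. Section~\ref{sec:lower} treats
a scalar Wiener process and is independent of the rest.

\section{Langevin diffusions: The continuous case}\label{sec:continuous}

For a real random variable $\xi$, let $\sg{\xi}$ be the least $q\ge0$ such that
$\E e^{t\xi}\le e^{q^2t^2/2}$ for all $t\in\R$. Then $\E\xi^2\le\sg\xi^2$. By
Jensen's inequality, $\sg\cdot$ satisfies the triangle inequality for sums and
for integrals. By Fatou's lemma, it is lower semicontinuous under convergence in
probability. If a continuous martingale $N$ starts at $0$ and has quadratic
variation at most $q^2$, then $\sg{N_R}\le q$.

Let $\nu$ be a log-concave probability measure on $\R^d$. The function $U_s$ is
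convex by Pr\'ekopa's theorem. Differentiating \eqref{eq:score} shows that
$\frac1{2s}I-\nabla^2U_s$ is a positive multiple of a covariance matrix. Together
with the heat equation, this gives
\begin{equation}\label{eq:hess}
0\le\nabla^2U_s\le\frac1{2s}I,\qquad \partial_sU_s=\Delta U_s-|\nabla U_s|^2 .
\end{equation}
We call $\nu$ \emph{regular} if $\nu=e^{-U}\dd z$ with a smooth convex function $U$
whose Hessian is bounded. In that case $U_s$ is smooth up to $s=0$. Moreover
$\nabla^2U_s$ is bounded, being an average of $\nabla^2U$ minus a covariance
matrix. The Langevin diffusion of a regular measure is the solution of
$\dd X=-\nabla U(X)\dd t+\sqrt2\,\dd W$. Initial values are always independent of
the driving noise.

\begin{lem}\label{lem:transport}
The map $\mathcal T^\nu$ is well defined and nonexpansive, and it sends
$\nu*\mathcal N(0,2kI)$ to $\nu$. If log-concave measures $\nu_n$ converge weakly
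to $\nu$, then $\mathcal T^{\nu_n}\to\mathcal T^\nu$ locally uniformly. If $\nu$ is
concentrated on a subspace with orthogonal projection $P$, then
$\mathcal T^\nu(z)$ is the corresponding map of that subspace, evaluated at $Pz$.
\end{lem}

\begin{proof}
Put $\rho_s=e^{-U_s}$, and let $\Phi_s(z)=z(s)$ be the flow \eqref{eq:transport}.
It is nonexpansive, since $U_s$ is convex and $s$ decreases. It sends $\rho_k$ to
$\rho_s$, since $\partial_s\rho_s+\operatorname{div}(\rho_s\nabla U_s)=0$. By
\eqref{eq:score} and Jensen's inequality, $\int|\nabla U_s|^2\rho_s\le d/(2s)$.
Hence
\begin{equation}\label{eq:tail}
\|\Phi_s-\Phi_{s'}\|_{L^2(\rho_k)}\le\sqrt{2ds}\qquad(0<s'<s\le k).
\end{equation}
The maps are equi-Lipschitz and $\rho_k$ is locally bounded below, so they converge
locally uniformly as $s\downarrow0$. This proves the first assertion.

If $\nu_n\to\nu$, the smoothed densities and their gradients converge locally
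uniformly for $s>0$. So $\Phi^n_s\to\Phi_s$ for each $s>0$. Since \eqref{eq:tail}
and the local lower bound on $\rho^n_k$ are uniform in $n$, the second assertion
follows. In the last case the flow decouples, and $(I-P)z(s)=\sqrt{s/k}\,(I-P)z$.
\end{proof}

We use time reversal in the following form \cite{HP}. Let $a:[0,R]\to\{0,1\}$ be
piecewise constant, and let $\dd Z=b_r(Z)\dd r+\sqrt2\,a\,\dd B$, where $B$ is a
Wiener process and $b$ is piecewise smooth in $r$, and smooth and uniformly
Lipschitz in space. If $Z_r$ has a smooth positive density $\rho_r$, then
$\widetilde Z_u=Z_{R-u}$ is a diffusion with drift $-b+2a\nabla\log\rho$ and noise
$\sqrt2\,a\,\dd\widetilde B$. Here the coefficients are evaluated at $r=R-u$, and
$\widetilde B$ is a Wiener process in reversed time.

\begin{lem}\label{lem:increments}
If $\nu$ is regular and $X_0\sim\nu$, then
$\sg{\ip e{X_t-X_r}}\le\sqrt{2|t-r|}\,|e|$.
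\end{lem}

\begin{proof}
This is the argument of \cite{LZ}. Let $r<t$. The process reversed at time $t$ also
has the drift $-\nabla U$. Subtracting the two equations gives
$2(X_t-X_r)=\sqrt2(W_t-W_r)-\sqrt2\widetilde B_{t-r}$.
\end{proof}

We now come to the main tool. In the next lemma, $e^{-U_s}$ denotes any curve of
probability densities on $\R^d$, indexed by $s$ in a compact interval, and $g_s$
is a velocity field for it:
\begin{equation}\label{eq:continuity}
\partial_sU_s=\operatorname{div}g_s-\ip{\nabla U_s}{g_s}.
\end{equation}
We assume that $U$ and $g$ are smooth in $(s,z)$, that $\nabla^2U$ and $\nabla g$
are bounded, and that $\nabla g$ is symmetric. Let $a$ be as above, and let
$\kappa:[0,R]\to[0,\infty)$ be continuous and piecewise linear. For $\theta$ in an
interval, consider
\begin{equation}\label{eq:family}
\dd Z^\theta_r=\bigl(-a\nabla U+\theta\kappa'g\bigr)\dd r+\sqrt2\,a\,\dd B_r .
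\end{equation}
Here and below, $U$, $g$ and their derivatives are evaluated at
$s=\theta\kappa(r)$ and $z=Z^\theta_r$.

\begin{lem}\label{lem:variation}
Suppose that $Z^\theta_0$ has the density $e^{-U_{\theta\kappa(0)}}$, is
continuously differentiable in $\theta$, and satisfies
$\partial_\theta Z^\theta_0=\kappa(0)g$. Then $Z^\theta_r$ has the density
$e^{-U_{\theta\kappa(r)}}$. Let $e\in\R^d$, and let $p$ solve
\[
p'=Mp,\qquad p(R)=e,\qquad\text{where }M=a\nabla^2U-\theta\kappa'\nabla g .
\]
If $2\int_0^Ra\kappa^2|\nabla g\,p|^2\dd r\le q^2$ almost surely, then
\[
\sg{\ip e{\partial_\theta Z^\theta_R-\kappa(R)g}}\le q .
\]
\end{lem}

\begin{proof}
By \eqref{eq:continuity}, $e^{-U_{\theta\kappa(r)}}$ solves the Fokker--Planck
equation of \eqref{eq:family}. This identifies the marginals.

The noise is additive, so we may differentiate in $\theta$ pathwise. The derivative
$\xi=\partial_\theta Z^\theta$ solves $\xi'=-M\xi+\Theta$, with
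\[
\Theta=\kappa'g+\theta\kappa\kappa'\partial_sg-a\kappa\,\partial_s\nabla U .
\]
Since $M$ is symmetric,
\begin{equation}\label{eq:duhamel}
\ip e{\xi_R}=\ip{p(0)}{\xi_0}+\int_0^R\ip p\Theta\,\dd r .
\end{equation}

The vector $p(r)$ depends only on the path of $Z^\theta$ on $[r,R]$. In reversed time
it is therefore adapted, bounded and of finite variation. The reversed process has
the drift $-a\nabla U-\theta\kappa'g$. By It\^o's formula in reversed time, the
drift of $\Gamma=\kappa\ip pg$ is
\[
-\ip p{\kappa'g+\theta\kappa\kappa'\partial_sg}-\kappa\ip p{Mg}
+\kappa\bigl\langle p,\,a\Delta g-\nabla g\,(a\nabla U+\theta\kappa'g)\bigr\rangle .
\]
The two terms containing $\nabla g\,g$ cancel. Taking the gradient of
\eqref{eq:continuity} and using the symmetry of $\nabla g$, we find
\[
\partial_s\nabla U=\Delta g-\nabla g\,\nabla U-\nabla^2U\,g .
\]
So the drift of $\Gamma$ equals $-\ip p\Theta$, that is,
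\[
\Gamma(0)-\Gamma(R)=-\int_0^R\ip p\Theta\,\dd r+N,\qquad
N=\sqrt2\int_0^Ra\kappa\ip{\nabla g\,p}{\dd\widetilde B}.
\]
We insert this in \eqref{eq:duhamel} and use $\ip{p(0)}{\xi_0}=\Gamma(0)$. This gives
$\ip e{\xi_R}-\Gamma(R)=N$, and $N$ is the terminal value of a martingale with
quadratic variation at most $q^2$.
\end{proof}

\section{Semi-discrete schemes (in time) and their error bounds}\label{sec:time}

Let $\nu$ be any log-concave probability measure on $\R^d$, and let $X_0\sim\nu$. If
$\nu$ is not regular, we choose regular measures $\nu_n\to\nu$ and initial values
$X^n_0\sim\nu_n$ with $X^n_0\to X_0$ almost surely. For instance, we may take
$\nu_n=\nu*\mathcal N(0,I/n)$. The Langevin diffusion $X_t$ of $\nu$ is then the
limit in probability of those of $\nu_n$. The next proof shows that this limit
exists and does not depend on the approximation.

\begin{thm}\label{thm:time}
Let $Y^0=X_0$ and $Y^j=\mathcal T^\nu(Y^{j-1}+\sqrt2\,\Delta_jW)$. Then $Y^j\sim\nu$,
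and
\begin{equation}\label{eq:time}
\sg{\ip e{X_{t_j}-Y^j}}\le\pi\sqrt{k/2}\;|e|\qquad\forall\,e\in\R^d,\ j\ge0 .
\end{equation}
In particular, if $\lambda^\nu_1,\dots,\lambda_d^\nu$ are the eigenvalues of the
covariance matrix of $\nu$, then
\[
\sup_{j\ge0}\E|X_{t_j}-Y^j|^2\le\sum_{i=1}^d\min\Bigl\{\frac{\pi^2}2k,\,
4\lambda_i^\nu\Bigr\}.
\]
\end{thm}

\begin{proof}
\textbf{1.} Let $\nu$ be regular. We apply Lemma~\ref{lem:variation} to the heat flow
$e^{-U_s}$ of $\nu$, with $g=\nabla U$. Condition \eqref{eq:continuity} is the
equation in \eqref{eq:hess}. Let $R=2jk$, and split each interval
$[2ik,(2i+2)k]$ into two halves. On the first half, $a=1$, the function $\kappa$
rises from $0$ to $k$ with slope $1$, and $B$ has the increments of $W$ on
$[t_i,t_{i+1}]$. On the second half, $a=0$, and $\kappa$ returns to $0$ with slope
$-1$. Let $Z^\theta_0=X_0$ for $\theta\in[0,1]$.

For $\theta=0$, the process follows the Langevin equation on the first halves and
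rests on the second halves. For $\theta=1$, it has no drift on the first halves and
follows \eqref{eq:transport} on the second halves. Thus $Z^0_R=X_{t_j}$ and
$Z^1_R=Y^j$.

Let $0<\theta<1$, and put $H=\nabla^2U\ge0$. Then $M=(1-\theta)H$ on the first halves
and $M=\theta H$ on the second halves. Integrating $(|p|^2)'=2\ip{Mp}p$ gives
\[
2(1-\theta)\int_0^Ra\ip{Hp}p\,\dd r\le|e|^2 .
\]
By \eqref{eq:hess}, $|Hp|^2\le\ip{Hp}p/(2\theta\kappa)$. Hence
\[
2\int_0^Ra\kappa^2|Hp|^2\dd r\le\frac k\theta\int_0^Ra\ip{Hp}p\,\dd r
\le\frac{k|e|^2}{2\theta(1-\theta)} .
\]
Since $\kappa(R)=0$, Lemma~\ref{lem:variation} yields
\[
\sg{\ip e{X_{t_j}-Y^j}}\le\sqrt{k/2}\,|e|\int_0^1\frac{\dd\theta}{\sqrt{\theta(1-\theta)}}
=\pi\sqrt{k/2}\,|e| .
\]

\textbf{2.} Let $\nu_n\to\nu$ be as above, fix $t>0$, and take $k=t/j$. The $j$-th
iterate of the scheme for $\nu_n$ converges almost surely to $Y^j$, by
Lemma~\ref{lem:transport}. By Step 1, its mean square distance from $X^n_t$ is at most
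$\pi^2dt/(2j)$ for all $n$. Since $j$ is arbitrary, $X^n_t$ converges in probability,
and the limit does not depend on the approximation. Now \eqref{eq:time} passes to
the limit. The last assertion follows by summing over an eigenbasis of the covariance
matrix, since $X_{t_j}$ and $Y^j$ both have the law $\nu$.
\end{proof}

The theorem needs no semilinear structure and no spectral gap. It applies, with the
same constant, to every convex energy with a Gibbs measure on every spatial mesh.

\begin{rem}\label{rem:euler}
Let $\nu$ be uniform on the triangle $\{0\le z_1\le1,\ |z_2|\le\delta z_1\}$. The first
coordinate of $X_t$ has mean $\frac23$. The backward Euler method projects onto the
triangle after each increment. As $\delta\to0$, the first coordinate of its $j$-th
iterate converges to that of a Gaussian random walk projected onto $[0,1]$. This
chain is ergodic and symmetric about $\frac12$, so its mean tends to $\frac12$ as
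$j\to\infty$. Hence, for every $k$, the supremum over $\delta$ and $j$ of the strong
error is at least $\frac16$.
\end{rem}

The map $\mathcal T^\nu$ involves $d$-dimensional integrals. For lattice systems they
can be avoided. Let $A\ge0$ be a symmetric matrix, let $\Psi$ be smooth and convex with
bounded Hessian, and suppose that $\nu\propto e^{-\frac12\ip{Az}z-\Psi(z)}\dd z$ is a
probability measure. Put
\[
A_s=A(I-2sA)^{-1},\qquad e^{-\Psi_s}=e^{-\Psi}*\mathcal N(0,2sI).
\]
Given $Y^{j-1}$, define $Y^j=z(0)$ by
\begin{equation}\label{eq:lattice}
\begin{aligned}
z(k)&=(I-2kA)\Bigl(Y^{j-1}+\sqrt2\int_0^k(I-2sA)^{-1}\dd W_{t_{j-1}+s}\Bigr),\\
z'(s)&=\nabla\Psi_s(z(s))-A_sz(s)\qquad(0\le s\le k).
\end{aligned}
\end{equation}
If $\Psi(z)=\sum_iF(z_i)$, then $\Psi_s(z)=\sum_iF_s(z_i)$, so only the single-site
function $F_s$ has to be computed. The decoupling of the sites is modelled on the
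Gaussian decomposition in \cite{BB}.

\begin{thm}\label{thm:lattice}
Let $20k\|A\|\le1$ and $Y^0=X_0\sim\nu$. Then the iterates of \eqref{eq:lattice}
satisfy $Y^j\sim\nu$ and
\[
\sg{\ip e{X_{t_j}-Y^j}}\le\pi\sqrt{2k}\;|e|\qquad\forall\,e\in\R^d,\ j\ge0 .
\]
\end{thm}

Neither the step size restriction nor the constant depends on $\Psi$ or on the number
of sites.

\begin{proof}
The function $\Psi_s$ satisfies \eqref{eq:hess}, and $\partial_sA_s=2A_s^2$. Hence
\[
U_s=\tfrac12\ip{A_sz}z+\Psi_s+c(s),\qquad g_s=\nabla\Psi_s-A_sz
\]
satisfy \eqref{eq:continuity} if $c'(s)=-\tr A_s$. We choose $c(0)$ such that
$e^{-U_0}$ is the density of $\nu$. Then $e^{-U_s}$ is the image of $\nu$ under the flow
of $g$, and so it is a probability density.

Take $a$, $\kappa$ and $B$ as in the previous proof. Again $Z^0_R=X_{t_j}$. For
$\theta=1$ the drift on the first halves is $-2A_sz$, and solving this linear equation
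gives the first line of \eqref{eq:lattice}. So $Z^1_R=Y^j$, and $Y^j\sim\nu$.

Let $0<\theta<1$, $H=\nabla^2\Psi_s$ and $s=\theta\kappa$. On the first halves
$M=(1-\theta)H+(1+\theta)A_s$, and on the second halves $M=\theta H-\theta A_s$. Consider
$\phi=\ip{(I-3sA)p}p$. Young's inequality, $H\le\frac1{2s}I$ and $20s\|A\|\le1$ give
\[
2\ip{(I-3sA)p}{Hp}\ge\ip{Hp}p-9s^2\ip{HAp}{Ap}\ge\ip{Hp}p-\tfrac14\ip{Ap}p .
\]
Also $\frac{17}{18}A\le(I-3sA)A_s\le A$. On the second halves this gives
$\phi'\ge\theta(3-2-\frac14)\ip{Ap}p\ge0$. On the first halves it gives
\begin{align*}
\phi'&\ge(1-\theta)\ip{Hp}p
+\bigl(\tfrac{17}9(1+\theta)-3\theta-\tfrac14(1-\theta)\bigr)\ip{Ap}p\\
&\ge(1-\theta)\ip{Hp}p+\tfrac34\ip{Ap}p .
\end{align*}
Since $\phi(0)\ge0$ and $\phi(R)=|e|^2$, we have $\int_0^Ra\phi'\,\dd r\le|e|^2$. On the
first halves, moreover,
\[
2\kappa^2|(H-A_s)p|^2\le\frac{2k}\theta\ip{Hp}p+\frac k4\ip{Ap}p
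\le\frac{2k}{\theta(1-\theta)}\,\phi' .
\]
So Lemma~\ref{lem:variation} applies with $q^2=2k|e|^2/(\theta(1-\theta))$, and we
integrate over $\theta$.
\end{proof}

\section{Space-time discretization and strong error estimate}\label{sec:full}

We first assume that $\HH$ is finite dimensional and that $\Psi$ is smooth and convex
with bounded Hessian. Then $\mu=e^{-U}\dd z$ is regular and $\nabla^2U\ge A$. Let $\eps$
be any number with $\eps\ge k+\eta_h^2$, and abbreviate $P=P_h$ and $Q=Q_h$.

For $y\in\HH$ and a continuous path $w$ with $w(0)=0$, let $\mathsf X_t(y,w)$ solve
$\mathsf X_t=y-\int_0^t\nabla U(\mathsf X_r)\dd r+w(t)$. Let $\mathsf Y_t(y,w)$ be the
piecewise constant output of \eqref{eq:scheme} with $G=0$, with $y$ in place of $x$,
and with $w$ in place of $\sqrt2W$. As $U$ is convex and $\mathcal T^{\mu_h}$ is
nonexpansive,
\begin{equation}\label{eq:stable}
\Bigl|\mathsf X_t(y,w)-\mathsf X_t\Bigl(y',w+\int_0^\cdot f\Bigr)\Bigr|
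\le|y-y'|+\int_0^t|f|\,\dd r ,
\end{equation}
and the same holds for $\mathsf Y$. Put
$\mathsf E_t(y,w)=\mathsf X_t(y,w)-\mathsf Y_t(y,w)-Qm$.

\begin{lem}\label{lem:stationary}
Let $\xi\sim\mu$ be independent of $W$. For every $t\ge0$, the error
$E=\mathsf E_t(\xi,\sqrt2W)$ satisfies
\[
\E\exp\Bigl(\frac{|E|^2}{240\,\eps}\Bigr)\le\exp\Bigl(\frac{\mathcal S(\eps)}{2\eps}\Bigr).
\]
\end{lem}

\begin{proof}
In this proof $X_t=\mathsf X_t(\xi,\sqrt2W)$ and $Y^j=\mathsf Y_{t_j}(\xi,\sqrt2W)$.
Let $t\in[t_j,t_{j+1})$.

\textbf{1. Directions in $\V_h$.} For $0<\theta\le1$, let $D_\theta=P+\theta Q$, and let
$\nu_\theta=e^{-U_\theta}\dd z$ be the image of $\mu$ under $D_\theta$. This curve has the
velocity field $g_\theta(z)=Qz/\theta$, whose Jacobian is symmetric. Moreover,
$\nabla^2U_\theta\ge D_\theta^{-1}AD_\theta^{-1}$.

We use Lemma~\ref{lem:variation} on compact subintervals of $(0,1]$, with
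$a=\kappa=1$, $B=W$, $R=t_j$ and $Z^\theta_0=D_\theta\xi$. Then $Z^\theta$ is the
stationary Langevin diffusion of $\nu_\theta$, and $Z^1=X$. We have
\[
(|p|^2)'\ge2|A^{1/2}D_\theta^{-1}p|^2,\qquad
|\nabla g\,p|=|QD_\theta^{-1}p|\le\eta_h|A^{1/2}D_\theta^{-1}p| .
\]
So we may take $q=\eta_h|e|$. For $e\in\V_h$ we have $\ip eg=0$, and hence
\[
\sg{\ip e{X_{t_j}-Z^\theta_{t_j}}}\le\eta_h|e| .
\]
Next we apply Theorem~\ref{thm:time} to $\nu_\theta$. As $\theta\downarrow0$, the measures
$\nu_\theta$ converge to $\mu_h$, regarded as a measure on $\HH$. By
Lemma~\ref{lem:transport}, the corresponding iterates converge to $Y^j$. Together with
Lemma~\ref{lem:increments}, this gives
\begin{equation}\label{eq:low}
\sg{\ip eE}\le\Bigl(\eta_h+\frac\pi{\sqrt2}\sqrt k+\sqrt{2k}\Bigr)|e|
\le4\sqrt\eps\,|e|\qquad\forall\,e\in\V_h .
\end{equation}

\textbf{2. General directions.} The Brascamp--Lieb variance inequality \cite{BL}, applied
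to the exponential tilts of $\mu$, gives $\sg{\ip e{\xi-m}}\le|A^{-1/2}e|$. We know that
$X_t\sim\mu$ and $Y^j\sim\mu_h$. Since $\ip{Qe}E=\ip{Qe}{X_t-m}$ and
$\|A^{-1/2}Q\|=\eta_h$, estimate \eqref{eq:low} implies the first of the bounds
\[
\sg{\ip eE}\le5\sqrt\eps\,|e|,\qquad
\sg{\ip eE}\le2|A^{-1/2}e|+|A^{-1/2}Qe|\qquad\forall\,e\in\HH .
\]
The second one follows from $E=(X_t-m)-(Y^j-Pm)$.

Let $\Pi$ be the spectral projection of $A^{-1}$ for the eigenvalues larger than $\eps$,
and let $\Pi'=I-\Pi$. We use the first bound for $\Pi e$ and the second for $\Pi'e$, and
obtain
\[
\sg{\ip eE}^2\le30\bigl(\eps|\Pi e|^2+|A^{-1/2}\Pi'e|^2+|A^{-1/2}Q\Pi'e|^2\bigr)
=:\ip{\Sigma e}e .
\]
Then $\|\Sigma\|\le60\eps$. The normalized eigenvectors $e_i$ of $A^{-1}$ satisfy
$|QA^{-1/2}e_i|^2\le\min\{\lambda_i,\eta_h^2\}$. So the squared Hilbert--Schmidt norm of
$A^{-1/2}Q$ is at most $\mathcal S(\eps)$, and $\tr\Sigma\le60\,\mathcal S(\eps)$. With an
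independent standard Gaussian vector $\zeta$, we conclude that
\[
\E\,e^{|E|^2/(240\eps)}=\E\,e^{\ip\zeta E/\sqrt{120\eps}}
\le\det\Bigl(I-\frac\Sigma{120\eps}\Bigr)^{-1/2}\le e^{\tr\Sigma/(120\eps)} .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:finite}
In the present setting, \eqref{eq:error} holds for every $x\in\HH$, with $C_0=720$.
Moreover, with $m_2^2=\int|y|^2\mu(\dd y)$,
\begin{equation}\label{eq:moment}
(\E|X_t|^2)^{1/2}\le\bigl(|x|+2m_2+t|G(0)|\bigr)e^{Kt}.
\end{equation}
\end{lem}

\begin{proof}
Let $w=\sqrt2W+\int_0^\cdot G(X_r)\dd r$, so that $X_t=\mathsf X_t(x,w)$. Estimate
\eqref{eq:moment} follows from Gronwall's lemma if we compare $X$ with the stationary
solution by \eqref{eq:stable}.

Let $\xi$ be independent of $W$, with law $\rho\propto e^{-|x-y|^2/\eps}\mu(\dd y)$. Then
\[
\E|x-\xi|^2+\eps\Ent(\rho|\mu)=\mathcal F_\eps(x).
\]
By F\"ollmer's bound \cite{Le}, the law of $w$ on $[0,t]$ has entropy at most
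$\frac14\int_0^t\E|G(X_r)|^2\dd r$ relative to the law of $\sqrt2W$. We use the inequality
$\int\varphi\,\dd\mathbb Q\le\Ent(\mathbb Q|\mathbb P)+\log\int e^\varphi\dd\mathbb P$,
where $\mathbb Q$ is the law of $(\xi,w)$ and $\mathbb P$ is the product of $\mu$ and the
law of $\sqrt2W$. By Lemma~\ref{lem:stationary},
\[
\E|\mathsf E_t(\xi,w)|^2\le240\eps\Ent(\rho|\mu)+60\eps\int_0^t\E|G(X_r)|^2\dd r
+120\,\mathcal S(\eps).
\]
By \eqref{eq:stable},
$|X_t-\mathsf Y_t(x,w)|\le2|x-\xi|+|Qm|+|\mathsf E_t(\xi,w)|$. Hence
\[
\E|X_t-\mathsf Y_t(x,w)|^2\le720\,\mathcal R(t),
\]
where $\mathcal R(t)$ is the bracket in \eqref{eq:error}. Finally,
$\overline Y_t=\mathsf Y_t\bigl(x,\sqrt2W+\int_0^\cdot G(\overline Y_r)\dd r\bigr)$. So
\eqref{eq:stable} gives
\[
|\mathsf Y_t(x,w)-\overline Y_t|\le K\int_0^t|X_r-\overline Y_r|\,\dd r .
\]
Since $\mathcal R$ is nondecreasing, Gronwall's lemma for
$(\E|X_t-\overline Y_t|^2)^{1/2}$ completes the proof.
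\end{proof}

\subsection{Proof of the Main Theorem}
\textbf{1. Potentials with Lipschitz gradient.} Let $\HH$ be general, and let $\Psi$ be
convex with Lipschitz gradient. Choose finite dimensional spaces
$\V_h\subset\HH_1\subset\HH_2\subset\dots$ whose union is dense in $D(A^{1/2})$. Let
$\Pi_n$ be the orthogonal projection onto $\HH_n$, and let $A_n$ be the operator of the
form $|A^{1/2}u|^2$ on $\HH_n$. Mollify $\Psi|_{\HH_n}$ to obtain a smooth convex function
$\Psi_n$ with bounded Hessian, such that
$|\Psi_n-\Psi|+|\nabla\Psi_n-\Pi_n\nabla\Psi|\le1/n$ on $\HH_n$.

For $e\in\HH_n$ we have
\[
\ip{A_n^{-1}e}e=\sup_{v\in\HH_n}\bigl(2\ip ev-|A^{1/2}v|^2\bigr)\le\ip{A^{-1}e}e .
\]
So $\eta_h$ and $\mathcal S(\eps)$ do not increase when $A$ is replaced by $A_n$. We apply
Lemma~\ref{lem:finite} to $(A_n,\Psi_n,\Pi_nG,\Pi_nx)$, with $\eps=k+\eta_h^2$, and let
$n\to\infty$.

The semigroups $e^{-tA_n}\Pi_n$ converge strongly to $e^{-tA}$, locally uniformly in $t$.
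Their squared Hilbert--Schmidt norms have integrals over $(0,\infty)$ equal to
$\frac12\tr A_n^{-1}\le\frac12\tr A^{-1}$. Hence they also converge in
$L^2(0,\infty)$ with respect to that norm. By Gronwall's lemma, the Galerkin solutions
converge to the mild solution in mean square, locally uniformly in $t$.

The measures $\mathcal N(0,A_n^{-1})$ are the laws of partial sums of one Gaussian series
for $\gamma$, namely the series in an orthonormal basis of $D(A^{1/2})$ adapted to the
spaces $\HH_n$. Since $e^{-\Psi_n(u)}\le Ce^{C|u|}$, the Gibbs measures converge weakly to
$\mu$, together with their moments. By Lemma~\ref{lem:transport}, the iterates of the
scheme converge almost surely. Thus \eqref{eq:error} and \eqref{eq:moment} hold for $\Psi$.

\textbf{2. General potentials.} We apply Step 1 to $\Psi^\delta$. By dominated
convergence, the Gibbs measures converge to $\mu$ together with their moments. The
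transport maps are nonexpansive and converge pointwise. By induction, the iterates
therefore converge in $L^2(\Omega;\HH)$ to those of \eqref{eq:scheme}. With
\eqref{eq:moment} we get
\[
\limsup_{\delta,\delta'\downarrow0}\ \sup_{t\le T}\E|X^\delta_t-X^{\delta'}_t|^2
\le C\bigl(\mathcal S(\eps)+\mathcal F_\eps(x)+|Q_hm|^2+\eps\bigr),
\]
where $C$ does not depend on $k$ and $\V_h$. For $x\in\operatorname{supp}\mu$ and every
$r>0$ we have $\mathcal F_\eps(x)\le r^2-\eps\log\mu(|y-x|<r)$. So the right-hand side
tends to zero if $k\to0$ and $\V_h$ runs through the spectral subspaces of $A$. Hence $X$
exists, and \eqref{eq:error} and \eqref{eq:moment} pass to the limit. This proves (i).

\textbf{3. Proof of {\rm(ii)}.} We have $\mathcal S(\eps)\le C\eps^{1-1/\alpha}$, and the
last term in \eqref{eq:error} is at most $C\eps$ by \eqref{eq:moment}. The entropy
inequality gives $\ip em\le\Ent(\mu|\gamma)+\frac12\ip{A^{-1}e}e$ for all $e$. Hence
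$|A^{1/2}m|^2\le2\Ent(\mu|\gamma)<\infty$, and
\begin{equation}\label{eq:mean}
|Q_hm|^2\le C\eta_h^2 .
\end{equation}
By the bound on $\Psi$, the Cameron--Martin formula and the symmetry of $S$,
\[
\int e^{-|x-y|^2/\eps}\mu(\dd y)\ge c\int_Se^{-|u|^2/\eps}\gamma(\dd u)
=c\,\gamma_\eps(S)\prod_i(1+2\lambda_i/\eps)^{-1/2}.
\]
Here $\gamma_\eps=\mathcal N(0,(A+2/\eps)^{-1})$, and $c>0$ does not depend on $\eps$.
Anderson's inequality \cite{Bo} gives $\gamma_\eps(S)\ge\gamma(S)$. Therefore
\[
\mathcal F_\eps(x)\le C\eps+\frac\eps2\sum_i\log(1+2\lambda_i/\eps)\le C\eps^{1-1/\alpha}.
\]
This proves (ii).\qed

\subsection{Proof of Corollary \ref{cor:AC}}
Here $\lambda_i\asymp i^{-2}$ and $\eta_h\le Ch$. Choose a closed ball with centre $u_0$
and radius $r_0\le1$ on which $F$ is bounded. For $0<\delta\le1$, put
\[
x_\delta=(1-\delta)x+\delta u_0,\qquad
S_\delta=\{u:\|u\|_{\mathbb L^\infty}\le\delta r_0\}.
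\]
By convexity, $\Psi\le C$ on $x_\delta+S_\delta$, uniformly in $\delta$. On this set we
also have $|x-y|\le C\delta$.

The covariance of $\gamma$ is dominated by a multiple of the covariance of a Gaussian
constant plus an independent Brownian bridge. Anderson's inequality and the Brownian small
ball estimate give $\gamma(S_\delta)\ge e^{-C/\delta^2}$. By the Cameron--Martin formula,
\[
\gamma(x_\delta+S_\delta)\ge e^{-|A^{1/2}x_\delta|^2/2}\gamma(S_\delta)\ge e^{-C/\delta^2}.
\]
So (A.2) holds, $x\in\operatorname{supp}\mu$, and
$\mathcal F_\eps(x)\le C\delta^2+C\eps/\delta^2$. We take $\delta=\min\{1,\eps^{1/4}\}$. By
\eqref{eq:moment} and \eqref{eq:mean}, all terms in \eqref{eq:error} are then at most
$C\sqrt\eps\le C(k^{1/2}+h)$.\qed

\section{Scalar Wiener process: A lower error bound}\label{sec:lower}

Let $\beta$ be a real Wiener process and $b\in\HH$, and consider
\begin{equation}\label{eq:scalar}
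\dd X_t+\partial\mathcal J(X_t)\,\dd t\ni b\,\dd\beta_t,\qquad X_0=0 .
\end{equation}
Let $\mathfrak e_n$ be the infimum of $\E|X_1-\widehat X|^2$ over all measurable functions
$\widehat X$ of the values of $\beta$ at $n$ deterministic points of $[0,1]$. If
$\mathcal J$ is a nonnegative quadratic form, then $\mathfrak e_n\le|b|^2/n$. This follows
by replacing the kernel of the stochastic convolution by a step function. In contrast to
the Main Theorem, this rate does not survive the passage to convex energies. Equations
without algebraic rates are known for non-monotone drifts \cite{JMY}.

\begin{thm}\label{thm:lower}
There are $b\in\ell^2$ and a convex lower semicontinuous function
$\mathcal J:\ell^2\to[0,\infty]$ with $\mathcal J(0)=0$, such that
$n^\delta\mathfrak e_n\to\infty$ for every $\delta>0$.
\end{thm}

The energy will be a sum of finite dimensional blocks, and \eqref{eq:scalar} is solved
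block by block. In each block, the variables $z_p$ record which small balls have been
visited by a fast process $y$.

\begin{proof}
\textbf{1. One block.} Fix $d\ge7$. Let $N$ be a large integer, and put $r=N^{-2/d}$. Let
$\mathcal P$ be the set of nonzero points of $2r\mathbb Z^d$ in $[-1,1]^d$. Put
$\Lambda=\operatorname{diag}(1,\dots,d)$ and
\[
\varphi(y,z)=\frac12\ip{\Lambda y}y+\frac12\sum_{p\in\mathcal P}\bigl(\psi_p(y)-z_p\bigr)_+^2,
\qquad\psi_p(y)=\frac r{10}\Bigl(1-\frac{|y-p|^2}{r^2}\Bigr),
\]
for $y\in\R^d$ and $z\in[0,\infty)^{\mathcal P}$. Let $\varphi=\infty$ for all other $z$.

The term with index $p$ vanishes unless $|y-p|<r$, and these balls are disjoint. The
gradient of this term is Lipschitz. Its Hessian is bounded below by
$(\psi_p-z_p)_+\nabla^2\psi_p$, which acts only on $y$ and is at least $-\frac1{50}I$. Hence
$\varphi$ is convex, and $\varphi(0)=0$.

Consider the gradient flow of $\varphi$ on $[0,N]$, started at $0$, with the noise
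$\mathbf 1\,\dd\beta$ in the $y$-variables, where $\mathbf 1=(1,\dots,1)$. Then
$z_p'=(\psi_p(y)-z_p)_+\ge0$, so the constraint exerts no force. The sum over $p$ exerts a
force of size at most $r/50$ on $y$. Therefore
\[
|y_t-O_t|\le r/50,\qquad\text{where }O_t=\int_0^te^{-(t-s)\Lambda}\mathbf 1\,\dd\beta_s .
\]

\textbf{2. Two solutions with the same observations.} Fix $n\le N/2$ observation points in
$[0,N]$. Let $\widetilde\beta$ be a conditionally independent copy of $\beta$, given the
observed values. Let $\widetilde O$, $\widetilde y$ and $\widetilde z$ be the corresponding
processes. Let $\Omega_0$ be the event that both $O$ and $\widetilde O$ oscillate by at
most $r/5$ on every subinterval of $[0,N]$ of length $r^3$. Gaussian tail bounds give
$\mathbb P(\Omega_0)\to1$ as $N\to\infty$.

Call $j\in\{1,\dots,N\}$ \emph{free} if $(j-1,j)$ contains no observation point. At least
$N/2$ indices are free. Call a free index $j$ \emph{good} if
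\begin{enumerate}
\item[(a)] $|O_j-p_j|\le r/4$ for some $p_j\in\mathcal P$, and
\item[(b)] $O_j$ has distance more than $2r$ from all $O_i$ with $1\le i<j$, and from all
$\widetilde O_{lr^3}$ with integers $0\le l\le Nr^{-3}$.
\end{enumerate}
The functions $1,e^s,\dots,e^{ds}$ are linearly independent. Hence the covariance matrices
of $O_j$, $j\ge1$, are bounded above and below, and (a) has probability at least $c_d>0$.

For free $j$, the Brownian bridge of $\beta$ over $[j-1,j]$ is independent of the pair
formed by $\widetilde\beta$ and the rest of the path of $\beta$. By the same linear
independence, it contributes a nondegenerate Gaussian vector to $O_j$. So (b) fails with
probability at most $C_dNr^{-3}r^d$, which tends to $0$ since $d\ge7$. For large $N$, the
expectation of the number of good indices times $\mathbf 1_{\Omega_0}$ is therefore at least
$c_dN/4$.

Let $\Omega_0$ occur, and let $j$ be good. Then $|y_t-p_j|\le r/2$ for $t\in[j-r^3,j]$, and
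so
\[
z_{p_j}(N)\ge\tfrac{3r}{40}\bigl(1-e^{-r^3}\bigr)\ge r^4/20 .
\]
By (b), $|\widetilde y_t-p_j|>r$ for all $t\in[0,N]$, so $\widetilde z_{p_j}(N)=0$. Also by
(b), different good indices have different points $p_j$. Thus
$\E|z(N)-\widetilde z(N)|^2\ge c_dNr^8/1600$. An estimator based on the observations has
the same mean square distance from $z(N)$ as from $\widetilde z(N)$. Its mean square error
is therefore at least $c'_dNr^8=c_d'N^{1-16/d}$, for all $N\ge N_d$.

\textbf{3. Direct sum.} For $\omega>0$, the process $\omega(dN)^{-1/2}(y,z)(Nt)$, $t\in[0,1]$,
solves an equation of the form \eqref{eq:scalar}. Its noise vector has length $\omega$, and
its convex energy has the minimum $0$ at the origin. By It\^o's formula and monotonicity,
its second moment is at most $\omega^2$. By Step 2, its minimal mean square error for
$n\le N/2$ is at least $c''_d\omega^2N^{-16/d}$.

For each large integer $l$, take one such block with $N=2^l$, $\omega=1/l$ and $d=d(l)$.
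Here $d(l)\to\infty$ so slowly that $2^l\ge N_{d(l)}$ and $c''_{d(l)}\ge1/l$. Let
$\mathcal J$ be the sum of the energies of the blocks, and let $b$ be the concatenation of
their noise vectors. Then $b\in\ell^2$ and $\E|X_1|^2<\infty$. Given $n$, choose the smallest
$l$ with $2^l\ge2n$. For large $n$,
\[
\mathfrak e_n\ge l^{-3}\,2^{-16l/d(l)}=n^{-o(1)} .\qedhere
\]
\end{proof}

\end{document}
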